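\documentclass[12pt,reqno]{article}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}\ \ }
  {\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\vc}{{\rm vc}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Entropy and the Volume of Shattered Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mendelson and Vershynin, which
bounds the $L_2$-covering numbers of a uniformly bounded class through
its shattering dimension. The proof measures shattered sets instead of
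counting them, and it needs no discretization, no random extraction of
coordinates and no separating tree. It gives explicit constants and,
in every $L_p$, an exponent arbitrarily close to the optimal one.
\end{abstract}

\section{Introduction}

A bounded set with $d$ degrees of freedom should contain no more than
about $(1/t)^d$ points that can be told apart at precision $t$. When
the degrees of freedom are counted by linear algebra, a comparison of
volumes proves this in a few lines. By a theorem of S.~Mendelson and
R.~Vershynin \cite{MV}, the principle survives when they are counted
combinatorially. We show that this theorem, too, follows from a short
comparison of volumes.

Let $A$ be a class of measurable functions on a probability space
$(\Omega,\mu)$. Write $N(A,t,L_2(\mu))$ for the least number of closed
balls of radius $t$ in $L_2(\mu)$ that cover $A$. For $\g>0$, distinct
points $x_1,\ldots,x_k \in \Omega$ are {\em $\g$-shattered} by $A$ if
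there are levels $h_1,\ldots,h_k\in\R$ such that, for each
$I\subset\{1,\ldots,k\}$, some $f\in A$ satisfies $f(x_i)\le h_i$ for
$i\in I$ and $f(x_i)\ge h_i+\g$ for $i\notin I$. The supremum of such
$k$ is the {\em shattering dimension} $\vc(A,\g)$.

\begin{theorem}\label{main}
  If the functions in $A$ take values in $[-1,1]$, then
  $$
  N(A,t,L_2(\mu)) \le \Big(\frac{20}{t}\Big)^{4\,\vc(A,\,t/20)},
  \qquad 0<t<1.
  $$
\end{theorem}

Since $20/t\le(2/t)^5$, this is the bound $(2/t)^{K\cdot\vc(A,\,ct)}$
of \cite[Theorem 1]{MV}, with $K=20$ and $c=1/20$. Its consequences in
\cite{MV}, among them the optimal form of Elton's Theorem, use only
the statement and so carry over unchanged.

The $\{0,1\}$-valued case goes back to R.~Dudley \cite{Du}, and
D.~Haussler \cite{Hau} found its sharp form. For real valued classes,
M.~Talagrand \cite{T92,T03} bounded the entropy with a higher power of
$\log(2/t)$. The proof in \cite{MV} passes to a random set of
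coordinates, rounds the values to a grid, builds a separating tree
from a small deviation lemma, counts shattered sets together with
their levels, and solves the resulting implicit inequality for the
size of the class. R.~van Handel's account \cite[Section 7.3]{vH}
follows the same general plan, and M.~Rudelson and R.~Vershynin
\cite{RV} developed the method further. Recently N.~Alon, S.~Hanneke,
S.~Moran and T.~Waknine \cite{AHMW} reached the optimal covering radius
by another route, but with the cube of a logarithm in the entropy
bound.

Several of our ideas come from earlier work. Counting shattered sets
by splitting the class in two is the argument behind A.~Pajor's form
of the Sauer--Shelah lemma \cite{Pa}; levels entered such counts in
\cite{ABCH} and \cite{MV}. The comparison with $|A|^{1/2}$, and the use
of a median and of the variance to split a class, are taken from
\cite{MV}. For $\{0,1\}$-valued classes, the probability that $k$
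random points are shattered was used by S.~Hanneke \cite{Han} and by
S.~Goel, S.~Hanneke, S.~Moran and A.~Shetty \cite{GHMS}, and
Lemma~\ref{split} adapts an inclusion--exclusion argument from the
latter paper. Closest in spirit is the work of S.~Hanneke and
A.~Shaeiri \cite{HS} on $\{0,1\}$-valued classes. It uses a weighted
form of shattering and, as its introduction reports, recovers
Haussler's bound up to a factor $3$ in the exponent. We therefore
claim no novelty for weighting shattered sets in that case. What we
add is the integration over the levels, together with an integrated
small deviation inequality (Lemma~\ref{deviation}). These allow the
argument to run directly on a real valued class.

Section~\ref{s:proof} contains the complete proof of
Theorem~\ref{main}, which relies on none of the results just quoted.
Section~\ref{s:Lp}, which is not needed for it, treats the $L_p$ norms
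and the size of the exponent.

In outline, the proof runs as follows. Let $V(B)$ be the total volume
of the sequences of points and levels shattered by a class $B$, with a
fixed weight for each term of a sequence. Sequences longer than
$\vc(A,\g)$ are never shattered, which bounds $V(A)$ from above
whatever the size of $\Omega$. To bound it from below for a separated
class $A$, take the subclass $B$ that minimizes $V(B)/|B|^{1/2}$.
Inclusion--exclusion shows that few pairs of a point and a level can
split $B$ into two substantial parts. This forces the values of $B$ to
have small variance on average, so $B$ consists of one function. Hence
$V(A)\ge|A|^{1/2}$.

\section{The Proof of Theorem \ref{main}}\label{s:proof}

From now on all functions take values in $[-1,1]$, and $0<\g<1$. A
class is {\em $t$-separated} if any two distinct members of it are at
distance greater than $t$. A maximal $t$-separated subset of $A$ is a
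$t$-net of $A$, so it suffices to bound the size of the finite
$t$-separated subsets.

We begin with an inequality on the real line. For a random variable
$X$ and a level $h\in\R$, put
$$
\Delta_X(h)=\Big(\P\{X\le h\}^{1/2}+\P\{X\ge h+\g\}^{1/2}-1\Big)_+ ,
$$
where $a_+=\max(a,0)$.

\begin{lemma}\label{deviation}
  If $X$ takes values in $[-1,1]$, then
  $$
  \Var X\le 24\int_\R\Delta_X(h)\,dh+42\g^2 .
  $$
\end{lemma}

\begin{proof}
Let $m$ be a median of $X$ and let $Y=|X-m|$, so that $Y\le2$. We have
$\sqrt u\ge u$ for $0\le u\le1$ and $\sqrt v\ge\frac75v$ for
$0\le v\le\frac12$. Therefore, for $r>0$,
\begin{align*}
\Delta_X(m+r)&\ge\tfrac75\,\P\{X-m\ge r+\g\}-\P\{X-m>r\},\\
\Delta_X(m-r-\g)&\ge\tfrac75\,\P\{m-X\ge r+\g\}-\P\{m-X>r\}.
\end{align*}
Add these inequalities, multiply by $2r$ and integrate over $0<r<2$.
On the left, $2r\le4$ and the two arguments of $\Delta_X$ run over
disjoint intervals. Thus
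\begin{equation}\label{tails}
4\int_\R\Delta_X(h)\,dh\ \ge\ \tfrac75\,\E(Y-\g)_+^2-\E Y^2 .
\end{equation}
Since $Y^2\le\big((Y-\g)_++\g\big)^2\le\frac65(Y-\g)_+^2+6\g^2$, the
right-hand side is at least $\frac16\E Y^2-7\g^2$. Finally,
$\Var X\le\E Y^2$.
\end{proof}

\subsection*{Measuring shattered sets}

Call a pair $z=(x,h)\in\Omega\times\R$ a {\em cut}. It selects two
parts of a finite class $B$,
$$
B_z^-=\{f\in B:\ f(x)\le h\},\qquad
B_z^+=\{f\in B:\ f(x)\ge h+\g\}.
$$
Fix a weight $\lambda>0$, and give the set of cuts the measure
$d\nu=\lambda\,d\mu(x)\,dh$.

\begin{definition}
  For $k\ge1$, let $S_k(B)$ be the set of sequences of cuts
  $(z_1,\ldots,z_k)$ such that
  $$
  B_{z_1}^{\theta_1}\cap\cdots\cap B_{z_k}^{\theta_k}\ne\emptyset
  \qquad\text{for all }\theta\in\{-,+\}^k .
  $$
  Let $S_0(B)$ consist of the empty sequence if $B\ne\emptyset$, and
  let $S_0(\emptyset)=\emptyset$. The {\em shattered volume} of $B$ is
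  $$
  V(B)=\sum_{k\ge0}\nu^k\big(S_k(B)\big),
  $$
  where $\nu^k$ is the product measure and $\nu^0$ gives mass $1$ to
  the empty sequence.
\end{definition}

As $B$ is finite, the sets $S_k(B)$ are measurable, and so are the
functions $z\mapsto V(B_z^\pm)$. Note that $V(\emptyset)=0$.

\begin{lemma}\label{upper}
  For every finite nonempty class $B$,
  $$
  1\le V(B)\le\big(1+(2-\g)\lambda\big)^{\vc(B,\g)} .
  $$
\end{lemma}

\begin{proof}
The term $k=0$ gives the lower bound. Suppose that the cuts
$z_i=(x_i,h_i)$ form a sequence in $S_k(B)$. The points $x_i$ are
distinct, since $x_i=x_j$ and $h_i\le h_j$ imply
$B_{z_i}^-\cap B_{z_j}^+=\emptyset$. They are thus $\g$-shattered by
$B$, and $k\le d:=\vc(B,\g)$. Also $-1\le h_i\le1-\g$, because both
parts $B_{z_i}^\pm$ are nonempty. So each $z_i$ lies in a fixed set of
measure $M=(2-\g)\lambda$, and $V(B)\le\sum_{k=0}^dM^k\le(1+M)^d$.
\end{proof}

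The two parts of $B$ may together have more volume than $B$. The next
lemma bounds the total excess over all cuts.

\begin{lemma}\label{split}
  For every finite class $B$,
  $$
  \int\big(V(B_z^-)+V(B_z^+)-V(B)\big)_+\,d\nu(z)\le V(B).
  $$
\end{lemma}

\begin{proof}
The sets $S_k(B_z^-)$ and $S_k(B_z^+)$ are contained in $S_k(B)$. By
definition, a sequence $w$ belongs to both of them exactly when
$(z,w)\in S_{k+1}(B)$. Inclusion--exclusion for each $k$ therefore
gives
$$
V(B_z^-)+V(B_z^+)-V(B)\le\sum_{k\ge0}\nu^k\{w:\ (z,w)\in S_{k+1}(B)\}.
$$
The right-hand side is nonnegative, and by Fubini's theorem its
integral in $z$ equals $\sum_{k\ge1}\nu^k(S_k(B))\le V(B)$.
\end{proof}

\subsection*{Choosing an extremal subclass}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\g=t/20$ and $\lambda=1/(2\g^2)$. Passing to a subclass does not
increase the shattering dimension, so we may assume that $A$ is
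finite, nonempty and $t$-separated, and bound $|A|$.

Choose a nonempty $B\subset A$ that minimizes $V(B)/|B|^{1/2}$. Then
$$
V(D)\ge V(B)\,\big(|D|/|B|\big)^{1/2}\qquad\text{for all }D\subset B .
$$
Let $f$ and $g$ be independent and uniformly distributed in $B$. For a
cut $z=(x,h)$, the last inequality with $D=B_z^-$ and $D=B_z^+$ yields
$$
\big(V(B_z^-)+V(B_z^+)-V(B)\big)_+\ge V(B)\,\Delta_{f(x)}(h).
$$
Integrating and using Lemma~\ref{split}, we obtain
\begin{equation}\label{few cuts}
\int_\Omega\int_\R\Delta_{f(x)}(h)\,dh\,d\mu(x)\le\frac1\lambda .
\end{equation}
Hence, by Lemma~\ref{deviation},
$$
\E\|f-g\|_{L_2(\mu)}^2=2\int_\Omega\Var f(x)\,d\mu(x)
\le2\Big(\frac{24}{\lambda}+42\g^2\Big)=180\g^2<\frac{t^2}{2}.
$$
Separation makes the left-hand side at least $(1-1/|B|)\,t^2$, so
$|B|=1$. Consequently $V(A)/|A|^{1/2}\ge V(B)\ge1$. Since
$1+(2-\g)\lambda\le\g^{-2}$, Lemma~\ref{upper} gives
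$$
|A|\le V(A)^2\le\g^{-4\,\vc(A,\g)},
$$
as required.
\end{proof}

\section{Extensions: $L_p$ Norms and the Exponent}\label{s:Lp}

It is remarked in \cite{MV} that the theorem holds in $L_p(\mu)$, and
that the square root in the proof can be replaced by any power less
than $1$. In the argument above, both changes amount to a new choice
of parameters.

\begin{theorem}\label{Lp}
  Let the functions in $A$ take values in $[-1,1]$, and let
  $1\le p<\infty$ and $0<\e,t<1$. Then, with
  $d=\vc\big(A,\frac{\e t}{8p}\big)$,
  $$
  N(A,t,L_p(\mu))\le
  \Big(\frac{5p}{\e}\Big(\frac4t\Big)^p\Big)^{d/(1-\e)} .
  $$
\end{theorem}

\begin{proof}
Take $\g=\frac{\e t}{8p}$ and $\lambda=\frac{2p}{\e}(4/t)^p$. As
before, assume that $A$ is finite, nonempty and $t$-separated, now in
$L_p(\mu)$. Choose a nonempty $B\subset A$ that minimizes
$V(B)/|B|^{1-\e}$, and let $f$ be uniform in $B$. Then
\eqref{few cuts} holds with the power $1-\e$ in place of $1/2$ in the
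definition of $\Delta$.

Let $m(x)$ be the smallest median of $f(x)$, which is a measurable
function of $x$. Put $Y=|f(x)-m(x)|$ and let $R$ be the norm of $Y$ in
$L_p(\P\otimes\mu)$. Repeat the derivation of \eqref{tails}, using
$v^{1-\e}\ge2^\e v$ for $v\le\frac12$ and the multiplier
$pr^{p-1}\le p2^{p-1}$, and integrate in $x$. Since $(Y-\g)_+$ has
norm at least $(R-\g)_+$, we get
\begin{equation}\label{moment}
2^\e(R-\g)_+^p-R^p\le\frac{p2^{p-1}}{\lambda}
=\frac\e4\Big(\frac t2\Big)^p .
\end{equation}
Suppose that $|B|\ge2$. Averaging the inequality
$t<\|f_1-m\|_p+\|f_2-m\|_p$ over distinct $f_1,f_2\in B$ shows that
$R>t/2$. Hence $\g\le\e R/(4p)$, and
$$
2^\e(R-\g)^p\ge\Big(1+\frac{2\e}3\Big)\Big(1-\frac\e4\Big)R^p
\ge\Big(1+\frac\e4\Big)R^p ,
$$
which contradicts \eqref{moment}. Thus $|B|=1$, and Lemma~\ref{upper}
gives $|A|^{1-\e}\le V(A)\le(1+2\lambda)^d$. It remains to note that
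$1+2\lambda\le\frac{5p}{\e}(4/t)^p$.
\end{proof}

\noindent{\bf Remark.}\ \ The power of $1/t$ in Theorem~\ref{Lp} is
$pd/(1-\e)$, and no bound of this form can have a power below $pd$.
Indeed, the indicators of $n\ge2$ disjoint sets of measure $1/n$ form a
class of shattering dimension $1$ at every scale $\g\le1$. For
$t=\frac12n^{-1/p}$ this class is $2t$-separated in $L_p(\mu)$, so its
covering number at radius $t$ is $n=(2t)^{-p}$.

\begin{thebibliography}{GHMS}
\small

\bibitem[ABCH]{ABCH} N.~Alon, S.~Ben-David, N.~Cesa-Bianchi,
D.~Haussler, {\em Scale-sensitive dimensions, uniform convergence, and
learnability}, J. ACM 44 (1997), 615--631.

\bibitem[AHMW]{AHMW} N.~Alon, S.~Hanneke, S.~Moran, T.~Waknine,
{\em Uniform convergence at optimal rate and scale},
arXiv:2610.24336 (2026).

\bibitem[Du]{Du} R.~M.~Dudley, {\em Central limit theorems for
empirical measures}, Ann. Probab. 6 (1978), 899--929.

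\bibitem[GHMS]{GHMS} S.~Goel, S.~Hanneke, S.~Moran, A.~Shetty,
{\em Adversarial resilience in sequential prediction via abstention},
arXiv:2306.13119 (2023).

\bibitem[Han]{Han} S.~Hanneke, {\em Activized learning: transforming
passive to active with improved label complexity}, J. Mach. Learn.
Res. 13 (2012), 1469--1587.

\bibitem[HS]{HS} S.~Hanneke, A.~Shaeiri, {\em Shattering, stars, and
thresholds}, arXiv:2612.37345 (2026).

\bibitem[Hau]{Hau} D.~Haussler, {\em Sphere packing numbers for subsets
of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension},
J. Combin. Theory Ser. A 69 (1995), 217--232.

\bibitem[MV]{MV} S.~Mendelson, R.~Vershynin, {\em Entropy and the
combinatorial dimension}, Invent. Math. 152 (2003), 37--55.

\bibitem[Pa]{Pa} A.~Pajor, {\em Sous-espaces $\ell_1^n$ des espaces de
Banach}, Hermann, Paris, 1985.

\bibitem[RV]{RV} M.~Rudelson, R.~Vershynin, {\em Combinatorics of
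random processes and sections of convex bodies}, Ann. of Math. 164
(2006), 603--648.

\bibitem[T 92]{T92} M.~Talagrand, {\em Type, infratype and the
Elton--Pajor theorem}, Invent. Math. 107 (1992), 41--59.

\bibitem[T 03]{T03} M.~Talagrand, {\em Vapnik--Chervonenkis type
conditions and uniform Donsker classes of functions}, Ann. Probab. 31
(2003), 1565--1582.

\bibitem[vH]{vH} R.~van Handel, {\em Probability in High Dimension},
lecture notes, Princeton University, 2016.

\end{thebibliography}

\end{document}
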